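\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=460pt,height=650pt]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimF}{\dim_{\mathrm F}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Fourier dimension of self-similar measures with generic translations}
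\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Typical self-similar measures have polynomial Fourier decay, but the classical arguments do not
identify the exponent. We determine it for Lebesgue-almost every choice of translations when the
maps are homotheties whose ratios are less than $1/2$ and are negative powers of one integer. The
ratios need not be equal, and the weights and the ambient dimension are arbitrary. The Fourier
dimension, and more generally the whole Fourier spectrum, is given by the pressure of a matrix
cocycle. This follows from a Marstrand-type formula for the Fourier spectrum of projections, which
also applies to the four-corner Cantor measure.
\end{abstract}

\section{Introduction}

The Fourier decay problem asks how fast the Fourier transform of a fractal measure tends to zero.
For a Borel probability measure $\mu$ on $\R^d$ write $\widehat\mu(\xi)=\int e(\xi\cdot x)\,d\mu(x)$,
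where $e(s)=e^{2\pi is}$. The best polynomial rate is recorded by the Fourier dimension
\[
  \dimF\mu=\sup\{s\geq0:\ |\widehat\mu(\xi)|=O(|\xi|^{-s/2})\},
\]
which we do not truncate at $d$. Since it depends on the worst frequencies, it is very sensitive to
arithmetic. For self-similar measures on the line the Hausdorff dimension is now understood, see
\cite{Hochman,OpenAI,KK}, whereas even the positivity of the Fourier dimension is open in most
concrete cases. We refer to Sahlsten \cite{Sahlsten} for a survey.

Most of the literature concerns the existence of decay. Self-similar measures whose Fourier
transform does not tend to zero were studied by Li and Sahlsten \cite{LS}, Br\'emont
\cite{Bremont}, and Varj\'u and Yu \cite{VY}; see Feng and Yi \cite{FY} for the homogeneous
self-affine case. Explicit examples with polynomial decay are due to Dai, Feng and Wang \cite{DFW}
and Streck \cite{Streck}. In the opposite direction, Baker and Banaji \cite{BB} recently showed that
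decay can be arbitrarily slow.

More is known for typical parameters. Erd\H{o}s \cite{Erdos} and Kahane \cite{Kahane} proved
polynomial decay for typical Bernoulli convolutions, and Solomyak \cite{Solomyak} extended this to
typical unequal contraction ratios. One can also fix the ratios and vary the translations, as in
Falconer's work on Hausdorff dimension \cite{Falconer}. For equal ratios, Shmerkin and Solomyak
\cite{SS} obtained polynomial decay in this setting. All these arguments produce some positive
exponent, without a matching upper bound. Exact values are available for measures built from
infinitely many independent random variables, such as Mandelbrot cascades (see \cite{Cai} and the
references there), but a self-similar measure has only finitely many parameters.

We compute the Fourier dimension for almost every choice of translations when the ratios are
negative powers of an integer and no two of them equal $1/2$. These ratios are among the exceptions
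in the theorems on typical ratios, since for suitable translations there is no decay at all. We
allow unequal ratios, so the Fourier transform is in general not an infinite product. The method
gives the $L^q$ rate of decay for every $q$, and it applies to the projections of any self-similar
measure that is separated with respect to the integer lattice.

\section{Results}

\subsection{Self-similar measures and the pressure}

Fix integers $b\geq2$, $N\geq2$ and $n_1,\dots,n_N\geq1$. Replacing $b$ by a power, we assume
throughout that $\gcd(n_1,\dots,n_N)=1$. Put $r_i=b^{-n_i}$ and $\ell=\max_in_i$. Let
$z_1,\dots,z_N\in\Z^m$, and let $(p_1,\dots,p_N)$ be a probability vector with positive entries. We
denote by $\nu$ the self-similar measure on $\R^m$ with these weights for the maps
\[
  g_i(x)=r_ix+z_i.
\]
Let $\Sigma=\{1,\dots,N\}^{\N}$, let $\pi\colon\Sigma\to\R^m$ be the coding map, and let
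$X=\pi(\Sigma)$. For a finite word $\kkk=k_1\cdots k_s$ put $g_{\kkk}=g_{k_1}\circ\dots\circ g_{k_s}$,
$p_{\kkk}=p_{k_1}\cdots p_{k_s}$ and $n_{\kkk}=n_{k_1}+\dots+n_{k_s}$. We need a form of strong
separation on the torus.

\begin{condition}\label{cond}
The map $(j,\iii)\mapsto b^{-j}\pi(\iii)\bmod\Z^m$ is injective on $\{1,\dots,\ell\}\times\Sigma$.
\end{condition}

Self-similarity gives $\widehat\nu(x)=\sum_ip_ie(x\cdot z_i)\widehat\nu(r_ix)$. Equivalently,
$V(bx)=M(x)V(x)$, where
\[
V(x)=\begin{pmatrix}\widehat\nu(x/b)\\ \widehat\nu(x/b^2)\\ \vdots\\ \widehat\nu(x/b^\ell)\end{pmatrix},
\qquad
M(x)=\begin{pmatrix}c_1(x)&\cdots&c_{\ell-1}(x)&c_\ell(x)\\ 1&&&0\\ &\ddots&&\vdots\\ &&1&0\end{pmatrix},
\qquad
c_j(x)=\sum_{i:\,n_i=j}p_ie(x\cdot z_i).
\]
The matrices $M_n(x)=M(b^{n-1}x)\cdots M(x)$ are $\Z^m$-periodic and satisfy
\begin{equation}\label{eq:cocycle}
  V(b^nx)=M_n(x)V(x).
\end{equation}
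We write $\|\cdot\|$ for the maximum norm on $\C^\ell$ and its operator norm, so that $\|V\|\leq1$ and
$\|M\|\leq1$. Euclidean norms are written $|\cdot|$, and $\Leb$ is Lebesgue measure.

Let $\cD_n$ be the partition of $[0,1)^m$ into $b$-adic cubes of side $b^{-n}$, and let
$\|M_n\|_Q=\sup_{x\in Q}\|M_n(x)\|$. For $q>0$ the \emph{pressure} is
\[
  P(q)=\lim_{n\to\infty}\frac1n\log_bS_n(q),\qquad\text{where}\quad
  S_n(q)=\sum_{Q\in\cD_n}\|M_n\|_Q^q.
\]
The sequence $S_n(q)$ is submultiplicative, so the limit exists and is an infimum. The function $P$
is convex and non-increasing, and $0\leq P\leq m$ because $\|M_n(0)\|=1$.

\subsection{Projections}

For a probability measure $\mu$ on $\R^d$ and $\theta>0$ let
\[
  \dimF^\theta\mu=\sup\Big\{s\in\R:\ \int_{|\xi|\geq1}|\widehat\mu(\xi)|^{2/\theta}
  |\xi|^{s/\theta-d}\,d\xi<\infty\Big\},
\]
and let $\dimF^0\mu=\dimF\mu$. For $\theta\in[0,1]$ this is the Fourier spectrum of Fraser
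\cite{Fraser}, which runs from the Fourier dimension to the Sobolev dimension. We also use
$\theta>1$. For an $m\times d$ matrix $t$, let $\nu_t$ be the image of $\nu$ under
$x\mapsto t^{\top}x$. This is a measure on $\R^d$ with $\widehat{\nu_t}(\xi)=\widehat\nu(t\xi)$.

\begin{theorem}\label{thm:main}
Assume Condition~\ref{cond} and let $d\geq1$. Then $\dimF^\theta\nu=\theta\,(m-P(2/\theta))$ for all
$\theta>0$. Moreover, for Lebesgue-almost every $t\in\R^{m\times d}$ and all $\theta\geq0$,
\begin{equation}\label{eq:main}
  \dimF^\theta\nu_t=\sup_{\vartheta\geq\theta,\ \vartheta>0}
  \big\{\dimF^\vartheta\nu-d(\vartheta-\theta)\big\}.
\end{equation}
In particular, for Lebesgue-almost every $t$,
\[
  \dimF\nu_t=\sup_{q>0}\frac{2\,(m-d-P(q))}{q}.
\]
\end{theorem}

The spectrum is invariant under invertible linear maps. Hence for $d<m$ the same formulae hold for
the orthogonal projection onto almost every $d$-dimensional subspace.

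\begin{remark}
The inequality ``$\geq$'' in \eqref{eq:main} is a first moment estimate. Lower bounds for
projections in terms of the Fourier spectrum were developed, for general measures, by Fraser and de
Orellana \cite{FO}. The main content of the theorem is the reverse inequality, for which we have to
find large Fourier coefficients of $\nu$ on almost every subspace through the origin.
\end{remark}

\begin{remark}
The four-corner Cantor measure has $b=4$, $n_i=1$, digits $\{0,1\}^2$ and equal weights. It
satisfies Condition~\ref{cond}, and $|M(x)|=|\cos\pi x_1\cos\pi x_2|$. Thus almost all of its
projections to lines have Fourier dimension $\Delta=\sup_q\frac2q(\tau(q)-1)$, where $\tau=2-P$. By
\eqref{eq:cocycle} and Lemma~\ref{lem:EP} below, $2^{-\tau(q)}$ is the exponential growth rate of
$\int_0^1\prod_{k<n}|\cos\pi4^kx|^q\,dx$. For even $q$ this is found by expanding the cosines. For
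$q=2,4,6$ only the constant terms contribute, and we get $\frac12$, $\frac38$ and $\frac5{16}$. For
$q=8$ we get the spectral radius $(39+\sqrt{1073})/256$ of
$\frac1{256}\left(\begin{smallmatrix}70&112\\1&8\end{smallmatrix}\right)$. These four values and the
concavity of $\tau$ give $0.226<\Delta<0.243$.
\end{remark}

\subsection{Generic translations}

For $t=(t_1,\dots,t_N)\in(\R^d)^N$ let $\mu_t$ be the self-similar measure on $\R^d$ for the maps
$x\mapsto r_ix+t_i$ and the weights $p_i$. Take $m=N$ and let $z_i=e_i$ be the standard basis
vectors. If we regard $t$ as the matrix with rows $t_i$, then $\mu_t=\nu_t$.

\begin{proposition}\label{prop:cond}
Let $m=N$ and $z_i=e_i$. If $r_i+r_j<1$ for all $i\neq j$, then Condition~\ref{cond} holds.
Moreover, $\lim_{q\to\infty}P(q)\leq1$.
\end{proposition}

Together with Theorem~\ref{thm:main} this gives the result announced in the introduction.

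\begin{corollary}\label{cor:translations}
Suppose that $r_i+r_j<1$ for all $i\neq j$, and let $P$ be the pressure for the digits $z_i=e_i$.
Then
\[
  \dimF\mu_t=\sup_{q>0}\frac{2\,(N-d-P(q))}{q}\qquad\text{for Lebesgue-almost every }t\in(\R^d)^N,
\]
and this number is positive if $N\geq d+2$. The Fourier spectrum of $\mu_t$ is given by
\eqref{eq:main} for Lebesgue-almost every $t$.
\end{corollary}

\begin{remark}
No separation is assumed for $\mu_t$ itself, and its similarity dimension may exceed $d$. On the
other hand, the proof relies on the periodicity of $M_n$. It says nothing about ratios that are not
powers of one integer, or about any particular translation.
\end{remark}

\paragraph{Structure.}
Section~\ref{sec:pressure} deals with $\nu$. We prove a buffer lemma and use it to identify the
pressure and to construct well-spread sets of frequencies at which $M_n$ is large. The lower bound
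in \eqref{eq:main} is proved in Section~\ref{sec:lower}. For the upper bound we show in
Section~\ref{sec:step} that most planes pass close to these sets, and we iterate this in
Section~\ref{sec:upper}. Proposition~\ref{prop:cond} is proved in Section~\ref{sec:cond}.

\section{Large Fourier coefficients of $\nu$}\label{sec:pressure}

We assume Condition~\ref{cond} in this section and the next. The letters $C$ and $c$ denote positive
constants that may change from line to line and never depend on the scales $n$ and $L$. For a
probability measure $\mu$ on $\R^d$ put
\[
  E(\mu,q)=\limsup_{n\to\infty}\frac1n\log_b\int_{b^n\leq|\xi|\leq b^{n+1}}|\widehat\mu(\xi)|^q\,d\xi,
  \qquad\text{so that}\quad\dimF^\theta\mu=\theta\,(d-E(\mu,2/\theta)).
\]
Since $|\widehat\nu(x)|\leq\|V(x)\|=\max_{1\leq j\leq\ell}|\widehat\nu(b^{-j}x)|$, we may use $\|V\|$ in
place of $|\widehat\nu|$ when computing $E(\nu,q)$ and $E(\nu_t,q)$.

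\subsection{Basic properties and the buffer lemma}

\begin{lemma}\label{lem:inverse}
There is $\Gamma>0$ such that $\Leb\{x\in[0,1)^m:\|M_n(x)^{-1}\|\leq b^{\Gamma n}\}\to1$ as
$n\to\infty$. Consequently, $P(q)\to m$ as $q\to0$.
\end{lemma}

\begin{proof}
The determinant $\det M=\pm c_\ell$ is a non-zero trigonometric polynomial, so $\log|\det M|$ is
integrable. As $1\leq\|M^{-1}\|\leq C/|\det M|$, the first claim follows from Birkhoff's theorem for
$x\mapsto bx\bmod\Z^m$. It implies that $S_n(q)\geq\frac12b^{mn-q\Gamma n}$ for large $n$.
\end{proof}

Next we show that a value of $V$ which is not too small persists on most of a ball around it.

\begin{lemma}\label{lem:remez}
Let $\Lambda,\eps,R>0$. As $n\to\infty$, uniformly over all $x$ with $\|V(x)\|\geq b^{-\Lambda n}$,
\[
  \Leb\{x'\in B(x,R):\ \|V(x')\|<b^{-\eps n}\|V(x)\|\}\to0.
\]
\end{lemma}

\begin{proof}
Let $F$ be the set in question, and suppose that $\Leb(F)>0$. Multiply a largest coordinate of $V(x)$
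by a unimodular constant and take the real part. This gives a real function $v$ with $|v|\leq\|V\|$
and $v(x)=\|V(x)\|$. Let $f$ be its Taylor polynomial at $x$ of degree $D=\lceil n/\sqrt{\log n}\rceil$.
Since $\nu$ has compact support, on $B=B(x,R)$ we have
$|v-f|\leq(CR)^{D+1}/(D+1)!\leq b^{-(\Lambda+\eps)n}$ for large $n$. The Remez inequality of Brudnyi
and Ganzburg \cite{BG} states that
\[
  \sup_B|f|\leq\big(4m\,\Leb(B)/\Leb(F)\big)^D\sup_F|f|
\]
for real polynomials of degree at most $D$. Hence $\Leb(F)\leq4m\,\Leb(B)(2b^{-\eps n})^{1/D}\to0$.
\end{proof}

The following lemma is the only place where Condition~\ref{cond} is used. It is a
quasi-multiplicativity statement. For products of finitely many matrices, inequalities of this kind
with a connecting word of bounded length go back to Feng \cite{Feng}, and B\'ar\'any and Troscheit
\cite{BT} used connecting words of one fixed length. Our cocycle is not locally constant, so we
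select a word of fixed length by a smooth cutoff.

\begin{lemma}\label{lem:buffer}
There are $\kappa\in\N$ and $C_0>0$ with the following property. Let $x,y\in\R^m$ with $V(x)\neq0$, and
let $A$ be an $\ell\times\ell$ matrix. Then there is $k\in\Z^m$ such that
\[
  |k+y-b^\kappa x|\leq C_0\big(1+\log\|V(x)\|^{-1}\big)^2
  \quad\text{and}\quad
  \|AV(k+y)\|\geq C_0^{-1}\|A\|\,\|V(x)\|.
\]
\end{lemma}

\begin{proof}
Since $\gcd(n_i)=1$, we can fix $\kappa$ such that for all $j,j'\in\{1,\dots,\ell\}$ there is a word
$\kkk=\kkk(j,j')$ with $n_{\kkk}=\kappa+j'-j$. Put $Y=b^{-j}g_{\kkk}(X)$. By Condition~\ref{cond}, $Y$ is
at positive distance from the rest of $\bigcup_{i=1}^\ell b^{-i}X+\Z^m$, and this rest contains
$Y+k$ for all $k\in\Z^m\setminus\{0\}$. Choose a smooth compactly supported function
$\phi=\phi_{j,j'}$ that equals $1$ on $Y$ and $0$ on the rest. Taking it in a suitable Gevrey class,
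we may assume that $|\widehat\phi(\zeta)|\leq Ce^{-\sqrt{|\zeta|}}$.

Let $u=(u_1,\dots,u_\ell)$ be a row of $A$ with an entry $|u_j|\geq\|A\|/\ell$, and choose $j'$ with
$|V_{j'}(x)|=\|V(x)\|$. Poisson summation gives
\[
  \sum_{k\in\Z^m}\phi(z+k)\,e\big((b^\kappa x-y)\cdot(z+k)\big)
  =\sum_{k\in\Z^m}\widehat\phi(b^\kappa x-y-k)\,e(k\cdot z).
\]
Let $\nu^{(i)}$ be the image of $\nu$ under $z\mapsto b^{-i}z$, whose Fourier transform is $V_i$.
Multiply the identity by $e(y\cdot z)$ and integrate against $\sum_iu_i\nu^{(i)}$. Only $\nu^{(j)}$
gives mass to $Y$, so
\[
  u_j\int_Ye(b^\kappa x\cdot z)\,d\nu^{(j)}(z)=\sum_{k\in\Z^m}\widehat\phi(b^\kappa x-y-k)\,uV(k+y).
\]
The restriction of $\nu^{(j)}$ to $Y$ is $p_{\kkk}$ times a translate of the image of $\nu^{(j')}$
under $z\mapsto b^{-\kappa}z$. The left-hand side therefore has modulus $p_{\kkk}|u_j|\,\|V(x)\|$.
Splitting the sum at distance $\rho\geq m$ from $b^\kappa x$, we obtain
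\[
  \|A\|\,\|V(x)\|\leq C\max_{|k+y-b^\kappa x|\leq\rho}\|AV(k+y)\|+C\|A\|e^{-\sqrt\rho/2}.
\]
For $\rho=C_0(1+\log\|V(x)\|^{-1})^2$ with $C_0$ large, the last term is at most half of the left-hand
side.
\end{proof}

\subsection{The spectrum of $\nu$}

By \eqref{eq:cocycle} and periodicity, for every $R>0$,
\begin{equation}\label{eq:sumsup}
  \sum_{k\in\Z^m,\ |k|\leq Rb^n}\ \sup_{k+[0,1)^m}\|V\|^q\leq C_RS_n(q).
\end{equation}
The next lemma is the first assertion of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:EP}
We have $E(\nu,q)=P(q)$ for all $q>0$.
\end{lemma}

\begin{proof}
The inequality ``$\leq$'' follows from \eqref{eq:sumsup}. For the converse, note that $V$ is analytic
and hence non-zero almost everywhere. By Lemma~\ref{lem:inverse} there are arbitrarily large $x_0$
with $\|V(x_0)\|\geq|x_0|^{-\Gamma-1}$. Fix one for which
$|b^\kappa x_0|\geq1+C_0(1+\log\|V(x_0)\|^{-1})^2$.

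For $Q\in\cD_n$ pick $y\in Q$ with $\|M_n(y)\|\geq\frac12\|M_n\|_Q$, and apply Lemma~\ref{lem:buffer}
to $x_0$, $y$ and $A=M_n(y)$. The point $x_Q=b^n(k+y)$ satisfies $b^n\leq|x_Q|\leq Cb^n$ and
$\|V(x_Q)\|\geq c\|M_n\|_Q$. Different cubes $Q$ give points in different unit lattice cubes.

The cubes with $\|M_n\|_Q^q\leq b^{-(m+1)n}$ contribute at most half of $S_n(q)\geq1$. For the other
cubes, and any $\eps>0$, Lemma~\ref{lem:remez} gives
$\int_{B(x_Q,1)}\|V\|^q\geq cb^{-q\eps n}\|M_n\|_Q^q$ when $n$ is large. Summing over $Q$ yields
$E(\nu,q)\geq P(q)-q\eps$.
\end{proof}

\subsection{Target measures}

We call a pair $(\chi,h)$ of non-negative numbers \emph{attainable} if, for every $\delta>0$ and all
large $n$, there is a finitely supported probability measure $\sigma$ on $[0,1)^m$ such that
\begin{equation}\label{eq:attainable}
  \|M_n\|\geq b^{-(\chi+\delta)n}\ \text{ on }\supp\sigma,
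  \qquad
  \sigma(Q)\leq b^{\delta n-hj}\ \text{ for all }Q\in\cD_j,\ 0\leq j\leq n.
\end{equation}
The set of attainable pairs is closed.

\begin{lemma}\label{lem:convex}
The set of attainable pairs is convex.
\end{lemma}

\begin{proof}
Let $(\chi',h')$ and $(\chi'',h'')$ be attainable with $h'\geq h''$, and let $0<\alpha<1$. Put
$n'=\lfloor\alpha n\rfloor$ and $n''=n-n'-\kappa$. Take measures $\sigma'$ and $\sigma''$ as in
\eqref{eq:attainable} for the two pairs, at the scales $n'$ and $n''$ respectively.

Let $y'\in\supp\sigma'$ and $y''\in\supp\sigma''$. Lemma~\ref{lem:buffer}, applied at the point $0$,
gives $x\in b^{n'}(\Z^m+y')$ with $\|V(x)\|\geq C_0^{-1}\|M_{n'}(y')\|$. A second application gives, for
large $n$, some $k\in\Z^m$ with $|k+y''-b^\kappa x|\leq n^3$ and
\[
  \|V(b^{n''}(k+y''))\|\geq C_0^{-2}\|M_{n''}(y'')\|\,\|M_{n'}(y')\|.
\]
Put $y=b^{-n'-\kappa}(k+y'')\bmod\Z^m$. By \eqref{eq:cocycle}, the right-hand side above is also a
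lower bound for $\|M_n(y)\|$. Let $\sigma$ be the image of $\sigma'\times\sigma''$ under
$(y',y'')\mapsto y$.

On the torus, $y$ is within $n^3b^{-n'}$ of $y'$, and $b^{n'+\kappa}y=y''$. So the condition
$y\in Q\in\cD_j$ confines $y'$ to at most $Cn^{3m}$ cubes of $\cD_{\min(j,n')}$. If $j>n'+\kappa$, it
also confines $y''$ to one cube of $\cD_{j-n'-\kappa}$. Therefore
\[
  \sigma(Q)\leq Cn^{3m}\,b^{\delta n-h'\min(j,n')-h''\max(j-n',0)}
  \leq Cn^{3m}\,b^{\delta n-(\alpha h'+(1-\alpha)h'')j},
\]
where the last step uses $h'\geq h''$. As $\delta$ was arbitrary, the convex combination is
attainable.
\end{proof}

\begin{lemma}\label{lem:targets}
If $-\chi$ is a subgradient of $P$ at $q>0$, then $(\chi,P(q)+q\chi)$ is attainable.
\end{lemma}

\begin{proof}
Points of differentiability of $P$ accumulate at $q$ from both sides. By closedness and
Lemma~\ref{lem:convex}, we may therefore assume that $P'(q)=-\chi$ exists.

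In each $Q\in\cD_n$ pick a point where $\|M_n\|\geq\frac12\|M_n\|_Q$, and give it mass
$\|M_n\|_Q^q/S_n(q)$. A cube $Q'\in\cD_j$ then has mass at most
\begin{equation}\label{eq:gibbs}
  \|M_j\|_{Q'}^q\,S_{n-j}(q)/S_n(q)=\|M_j\|_{Q'}^q\,b^{-jP(q)+o(n)},
\end{equation}
uniformly in $j\leq n$. Given $\delta>0$, choose $\eta\in(0,q)$ with
$P(q\pm\eta)\leq P(q)\mp\eta\chi+\eta\delta/2$. The cubes $Q\in\cD_n$ with
$\|M_n\|_Q<b^{-(\chi+\delta)n}$ have total mass at most
\[
  b^{-\eta(\chi+\delta)n}S_n(q-\eta)/S_n(q)\leq b^{-\eta\delta n/2+o(n)}.
\]
For each $j\leq n$, the cubes $Q'\in\cD_j$ with $\|M_j\|_{Q'}>b^{\delta n-\chi j}$ have total mass at most
\[
  b^{-\eta(\delta n-\chi j)}S_j(q+\eta)\,b^{-jP(q)+o(n)}\leq b^{-\eta\delta n/2+o(n)}.
\]
Remove all these cubes and normalise. By \eqref{eq:gibbs}, every $Q'\in\cD_j$ now has mass at most
$b^{q\delta n-(P(q)+q\chi)j+o(n)}$. This proves the lemma, because $\delta$ was arbitrary.
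\end{proof}

\section{Fourier spectrum of projections}

Put $G(q)=P(q)-m+d$. This function is convex, and $G(q)\to d$ as $q\to0$ by
Lemma~\ref{lem:inverse}. For $\theta>0$, formula \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:goal}
  E(\nu_t,q)=q\min_{0<u\leq q}\frac{G(u)}{u}.
\end{equation}
The left-hand side is monotone in $q$ and the right-hand side is continuous. It therefore suffices
to prove \eqref{eq:goal} for each fixed $q$ and almost every $t$ in a fixed closed cube
$\cT\subset\R^{m\times d}$ with sides parallel to the axes.

We will often use the following observation. If $t$ is uniformly distributed in such a cube of side
$s$, then for non-zero $\xi\in\R^d$ and $\zeta\in\R^m$,
\begin{equation}\label{eq:density}
  t\xi\text{ has density at most }C(s|\xi|)^{-m},\qquad
  t^\top\zeta\text{ has density at most }C(s|\zeta|)^{-d}.
\end{equation}

\subsection{Lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

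Let $W_n(t,u)$ be the sum of $\sup|\widehat{\nu_t}|^u$ over the unit lattice cubes of $\R^d$ that meet
$\{b^n\leq|\xi|\leq b^{n+1}\}$. There are at most $Cb^{dn}$ such cubes, so \eqref{eq:density} and
\eqref{eq:sumsup} give
\[
  \int_{\cT}W_n(t,u)\,dt\leq Cb^{(d-m)n}S_n(u)=b^{nG(u)+o(n)}.
\]
By the Borel--Cantelli lemma, $W_n(t,u)\leq b^{nG(u)+o(n)}$ for almost every $t$ and all rational
$u>0$. For $u\leq q$ we have $W_n(t,q)\leq W_n(t,u)^{q/u}$, which proves ``$\leq$'' in
\eqref{eq:goal}. Also, $|\widehat{\nu_t}|\leq W_n(t,u)^{1/u}$ on the annulus, so
$\dimF\nu_t\geq-2G(u)/u$. Thus ``$\geq$'' holds in \eqref{eq:main} for all $\theta\geq0$. \qed

\subsection{Passing from one scale to the next}\label{sec:step}

Fix an attainable pair $(\chi,h)$ with $\gamma:=h-m+d\geq0$, and fix $0<\eps<1$ and $\Lambda>0$. For a
large integer $L$ put
\[
  K=\lfloor\eps L\rfloor,\qquad H=2K+\kappa,\qquad J=H+L,\qquad \chi_\eps=\chi+(2\Gamma+2)\eps.
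\]
We pass from one scale to the next in $J$ steps. The first $2K$ steps are free, the next $\kappa$
form the buffer, and the last $L$ follow a target measure.

\begin{proposition}\label{prop:step}
There are sets $\cT^L\subset\cT$ with $\Leb(\cT\setminus\cT^L)\to0$ and numbers $\omega_L\to0$ with the
following property. Let $t\in\cT^L$ and $\|V(x_*)\|\geq b^{-\Lambda L}$. Then for every
$x\in B(x_*,4)$ outside a set of measure $\omega_L$, there is a $3b^{-J}$-separated set of at least
$2b^{\gamma L}$ vectors $\eta\in B(0,1)\subset\R^d$, for each of which some $w\in\R^m$ satisfies
\[
  |x+t\eta-w|\leq b^{-J}\qquad\text{and}\qquad\|V(b^Jw)\|\geq b^{-\chi_\eps L}\|V(x_*)\|.
\]
\end{proposition}

It is essential that $\cT^L$ does not depend on $x_*$, since in the application $x_*$ depends on $t$.
We obtain this uniformity from the following theorem of Dudley \cite[Section~7]{Dudley}.
\begin{quote}
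Let $\mathcal F$ be a real vector space of measurable functions on a probability space, of dimension
at most $v$, and let $0<\beta<1$. Then there are at most $(2/\beta)^{C(v)}$ sets of the form
$\{f\geq0\}$, $f\in\mathcal F$, such that every set of this form differs from one of them in measure
at most $\beta$.
\end{quote}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Throughout, $L$ is large, and $o(1)$ is uniform in $t$ and $x_*$. Let $\sigma$ satisfy
\eqref{eq:attainable} with $n=L$ and $\delta=\eps/2$. Define a $\Z^m$-periodic measure on $\R^m$ by
\[
  \lambda=b^{-mH}\sum_{k\in\Z^m}\int\delta_{b^{-H}(k+y)}\,d\sigma(y).
\]
For every $x\in\R^m$ and $i\in\Z$,
\begin{equation}\label{eq:frostman}
  b^{mi}\lambda(B(x,b^{-i}))\leq
  \begin{cases}
    C&\text{if }i\leq H,\\
    Cb^{\eps L/2+(m-h)(i-H)}&\text{if }H\leq i\leq J,\\
    Cb^{\eps L/2+(m-h)L+m(i-J)}&\text{if }i\geq J.
  \end{cases}
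\end{equation}
Fix smooth probability densities $\phi$ on $\R^m$ and $\psi$ on $\R^d$, supported in the unit balls,
with $\phi\geq c$ on $B(0,1/2)$. Write $\phi_s=s^{-m}\phi(\cdot/s)$, and put $s_1=2L^3b^{-H}$ and
$s_2=b^{-J}$. Let
\[
  \Pi_tF(x)=\int F(x+b^{-K}t\eta)\,\psi(\eta)\,d\eta
\]
be the average of $F$ over a small piece of the plane through $x$. For a $b$-adic cube
$Q\subset\R^m$ of side $b^{-K}$, let $Q^*$ be its $(1+\max_{t\in\cT}|t|)b^{-K}$-neighbourhood, so that
$\lambda(Q^*)\leq C\Leb(Q)$. For $A\subset Q^*$ let $\lambda_A$ be the restriction of $\lambda$ to $A$,
and put
\[
  R_{t,A}=\Pi_t\big(\lambda_A*(\phi_{s_2}-\phi_{s_1})\big).
\]

\smallskip\noindent\emph{Step 1: an $L^2$ estimate.} We claim that for every $A\subset Q^*$,
\begin{equation}\label{eq:L2}
  \int_{\cT}\int_{\R^m}|R_{t,A}(x)|^2\,dx\,dt\leq CL^6b^{-\eps L/2}\Leb(Q).
\end{equation}
This is the Fourier-analytic proof of Marstrand's theorem, due to Kaufman \cite{Kaufman}. The
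operator $\Pi_t$ is a Fourier multiplier of modulus $|\widehat\psi(b^{-K}t^\top\zeta)|$. By
\eqref{eq:density}, the square of this has integral at most $C\min\{1,(b^K/|\zeta|)^d\}$ over $\cT$.
The left-hand side of \eqref{eq:L2} is thus at most
\[
  C\int|\widehat{\lambda_A}(\zeta)|^2\,|\widehat\phi(s_2\zeta)-\widehat\phi(s_1\zeta)|^2
  \min\{1,(b^K/|\zeta|)^d\}\,d\zeta.
\]
We split this integral into the annuli $b^{i-1}<|\zeta|\leq b^i$, and use \eqref{eq:frostman} together
with the standard bound
\[
  \int_{|\zeta|\leq b^i}|\widehat{\lambda_A}(\zeta)|^2\,d\zeta
  \leq C\lambda(A)\,b^{mi}\sup_x\lambda(B(x,b^{-i})).
\]
For $i\leq H$ we have $|\widehat\phi(s_2\zeta)-\widehat\phi(s_1\zeta)|\leq Cs_1b^i$. These annuli
contribute at most $C\Leb(Q)\sum_{i\leq H}(s_1b^i)^2b^{K-i}\leq CL^6b^{-K}\Leb(Q)$. Since $m-h\leq d$,
each of the $L$ annuli with $H<i\leq J$ contributes at most
\[
  C\Leb(Q)\,b^{\eps L/2+d(i-H)}\,b^{d(K-i)}\leq Cb^{\eps L/2-K}\Leb(Q).
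\]
The same bound holds for the sum over $i>J$, by the rapid decay of $\widehat\phi$. This proves
\eqref{eq:L2}.

\smallskip\noindent\emph{Step 2: the set $\cT^L$.} Fix an integer $D>(\Lambda+\chi_\eps+1)/\eps$. Let
$\cA_Q$ be the family of sets
\[
  \{w\in Q^*:\ |M_J(w)f(w)|\geq1\},
\]
where $f\colon\R^m\to\C^\ell$ is a polynomial map of degree at most $D$. The functions
$w\mapsto|M_J(w)f(w)|^2-1$ are quadratic in the coefficients of $f$, so they lie in a real vector
space whose dimension is bounded independently of $L$ and $Q$. By Dudley's theorem there is a
subfamily $\cA_Q'\subset\cA_Q$ of at most $L^C$ sets such that every $A\in\cA_Q$ satisfies
$\lambda(A\triangle A')\leq L^{-3m-1}\Leb(Q)$ for some $A'\in\cA_Q'$. By periodicity, we can choose
$\cA'_{Q+k}$ to be the translate of $\cA_Q'$ for all $k\in\Z^m$.

Say that $t$ is \emph{good for $Q$} if $\int|R_{t,A'}|^2\leq b^{-\eps L/4}\Leb(Q)$ for every
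$A'\in\cA_Q'$. This property depends only on $Q\bmod\Z^m$. By \eqref{eq:L2}, it fails on a set of $t$
of measure at most $L^Cb^{-\eps L/4}$. Let $\cT^L$ be the set of $t$ that are good for all but a
proportion $1/L$ of the cubes in $\cD_K$. Markov's inequality gives $\Leb(\cT\setminus\cT^L)\to0$.
If $t$ is good for $Q$, then
\begin{equation}\label{eq:L1}
  \int_Q|R_{t,A}|\leq\big(b^{-\eps L/8}+2L^{-3m-1}\big)\Leb(Q)\qquad\text{for every }A\in\cA_Q.
\end{equation}

\smallskip\noindent\emph{Step 3: the coarse scale.} Now fix $t\in\cT^L$ and $x_*$, and write
$a=\|V(x_*)\|$. Let
\[
  \Omega=\{x\in B(x_*,5):\ \|V(b^{2K}x)\|\geq ab^{-(2\Gamma+1)\eps L}\}.
\]
By Lemmas~\ref{lem:inverse} and~\ref{lem:remez}, $\Leb(B(x_*,5)\setminus\Omega)=o(1)$. Let $x\in\Omega$
and $y\in\supp\sigma$. We apply Lemma~\ref{lem:buffer} to the points $b^{2K}x$ and $y$ and the matrix
$M_L(y)$. This gives a point $w=b^{-H}(k+y)$ with $|w-x|\leq s_1/2$ and
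\[
  \|V(b^Jw)\|=\|M_L(y)V(k+y)\|\geq a',\qquad\text{where}\quad
  a'=C_0^{-1}a\,b^{-(2\Gamma+1)\eps L-(\chi+\eps/2)L}.
\]
Integrating over $y$, we find that
\begin{equation}\label{eq:coarse}
  \lambda\{w\in B(x,s_1/2):\ \|V(b^Jw)\|\geq a'\}\geq b^{-mH}\qquad\text{for all }x\in\Omega.
\end{equation}
Note that $a'/(4\ell)\geq ab^{-\chi_\eps L}\geq b^{-(\Lambda+\chi_\eps)L}$.

For each cube $Q$, let $f_Q$ be the Taylor polynomial of $V$ of degree $D$ at the centre of $Q$. The
derivatives of $V$ are bounded on $\R^m$, so by the choice of $D$ we have
$\|V-f_Q\|\leq Cb^{-K(D+1)}\leq a'/(4\ell)$ on $Q^*$. Hence the set
$A_Q=\{w\in Q^*:|M_J(w)f_Q(w)|\geq a'/2\}$, which belongs to $\cA_Q$, satisfies
\begin{equation}\label{eq:sandwich}
  \{w\in Q^*:\|V(b^Jw)\|\geq a'\}\subset A_Q\subset\{w:\|V(b^Jw)\|\geq ab^{-\chi_\eps L}\}.
\end{equation}
By Fubini's theorem, $\Pi_t1_\Omega(x)\geq1/2$ for all $x\in B(x_*,4)$ outside a set of measure
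$o(1)$. For such $x$, and the cube $Q$ containing it, \eqref{eq:coarse} and \eqref{eq:sandwich} give
\[
  \Pi_t(\lambda_{A_Q}*\phi_{s_1})(x)\geq cs_1^{-m}b^{-mH}\geq cL^{-3m}.
\]

\smallskip\noindent\emph{Step 4: the fine scale.} The cubes for which $t$ is not good cover a part of
$B(x_*,4)$ of measure $O(1/L)$. On the other cubes we apply Markov's inequality to \eqref{eq:L1}.
It follows that
\[
  \Pi_t(\lambda_{A_Q}*\phi_{s_2})(x)\geq cL^{-3m}
\]
for all $x\in B(x_*,4)$ outside a set of measure $o(1)$, where again $Q$ is the cube containing $x$.
By \eqref{eq:frostman}, $\lambda_{A_Q}*\phi_{s_2}\leq Cb^{\eps L/2+(m-h)L}$. So for these $x$ the set of
$\eta\in B(0,b^{-K})$ for which $B(x+t\eta,b^{-J})$ meets $A_Q$ has measure at least
$cL^{-3m}b^{-dK-\eps L/2-(m-h)L}$. A maximal $3b^{-J}$-separated subset of it has at least
\[
  cL^{-3m}b^{dJ-dK-\eps L/2-(m-h)L}\geq cL^{-3m}b^{\gamma L+K-\eps L/2}\geq2b^{\gamma L}
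\]
elements. By \eqref{eq:sandwich}, they have the required property.
\end{proof}

\subsection{Upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

Proposition~\ref{prop:step} concerns parallel planes, whereas the planes $t\R^d$ all pass through the
origin. We linearise at each scale, as Hochman and Shmerkin \cite{HS} do for non-linear projections.

Fix $q>0$, and let $u_0$ minimise $G(u)/u$ on $(0,q]$. If $u_0<q$, put $\chi=-G(u_0)/u_0$. If
$u_0=q$, let $-\chi$ be the left derivative of $G$ at $q$. In both cases $-\chi$ is a subgradient of
$P$ at $u_0$, the number $\gamma=G(u_0)+u_0\chi$ is non-negative, and
\[
  \gamma-q\chi=q\,G(u_0)/u_0.
\]
By Lemma~\ref{lem:targets}, the pair $(\chi,\gamma+m-d)$ is attainable. We have to show that
$E(\nu_t,q)\geq\gamma-q\chi$ for almost every $t\in\cT$.

Fix $0<\eps<1$ and $I\in\N$, and use the notation of Section~\ref{sec:step}. For $1\leq i\leq I$ put
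\[
  a_i=b^{-(\Gamma+1)J-(i-1)\chi_\eps L},
\]
and choose $\Lambda$ such that $a_I\geq b^{-\Lambda L}$ for all large $L$. Let $\cT_i$ be the set of
$t\in\cT$ for which there is a $3$-separated set $\Xi\subset\R^d$ of at least $b^{(i-1)\gamma L}$ points
such that every $\xi\in\Xi$ satisfies
\begin{enumerate}
\item[(a)] $|b^{-iJ}\xi-e_1|\leq(i-1)b^{-J}$;
\item[(b)] $|t\xi-x_\xi|\leq2$ for some $x_\xi\in\R^m$ with $\|V(x_\xi)\|\geq a_i$.
\end{enumerate}
The sets $\cT_i$ are closed. We show by induction on $i$ that $\Leb(\cT\setminus\cT_i)\to0$ as
$L\to\infty$.

For $i=1$ take $\Xi=\{b^Je_1\}$. By \eqref{eq:density} and Lemma~\ref{lem:inverse}, and since
$V\neq0$ almost everywhere, we have $\|V(b^Jte_1)\|\geq b^{-\Gamma J}\|V(te_1)\|\geq a_1$ outside a set
of $t$ of measure $o(1)$.

For the inductive step, divide $\cT$ into congruent cubes $U$ of diameter between $\frac12b^{-iJ}$ and
$b^{-iJ}$. The cubes that miss $\cT_i$ or miss $\cT^L$ have total measure $o(1)$. In any other cube
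$U$, choose $t'\in\cT_i$ with its set $\Xi$, and choose $t''\in\cT^L$. Let $t$ be uniformly distributed
in $U$. For $\xi\in\Xi$ the point $t\xi$ lies in $B(x_\xi,4)$, and it has bounded density by
\eqref{eq:density}. So with probability $1-o(1)$ the conclusion of Proposition~\ref{prop:step}, for
the matrix $t''$ and the centre $x_*=x_\xi$, holds at $x=t\xi$. By Markov's inequality, for all but a
proportion $o(1)$ of $t\in U$ it holds for at least half of the points $\xi\in\Xi$.

For such $t$ and $\xi$, and for the vectors $\eta$ and $w$ given by the proposition, put
$\xi^+=b^J(\xi+\eta)$. Then
\[
  |t\xi^+-b^Jw|\leq b^J|t\xi+t''\eta-w|+b^J|t-t''|\,|\eta|\leq2
  \qquad\text{and}\qquad\|V(b^Jw)\|\geq a_{i+1}.
\]
The points $\xi^+$ are $3$-separated, they satisfy (a) with $i+1$ in place of $i$, and there are at
least $b^{i\gamma L}$ of them. Thus $t\in\cT_{i+1}$, and the induction is complete.

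Finally, let $U$ be a cube of the subdivision for $i=I$ that meets $\cT_I$, with a corresponding set
$\Xi$. If $t\in U$ and $\eta\in B(0,1)$ are independent and uniformly distributed, then $t(\xi+\eta)$
has bounded density and stays within bounded distance of $x_\xi$. By Lemma~\ref{lem:remez},
$\|V(t(\xi+\eta))\|\geq b^{-\eps L}a_I$ with probability $1-o(1)$. Another use of Markov's inequality
shows that, for all $t\in\cT$ outside a set of measure $o(1)$,
\[
  \int_{\frac12b^{IJ}\leq|\xi|\leq2b^{IJ}}\|V(t\xi)\|^q\,d\xi
  \geq c\,b^{(I-1)\gamma L}\big(b^{-\eps L}a_I\big)^q.
\]
Almost every $t\in\cT$ therefore satisfies this for infinitely many $L$. Since $J/L\to1+2\eps$, we get
\[
  E(\nu_t,q)\geq\frac{(I-1)(\gamma-q\chi_\eps)-q\eps}{I(1+2\eps)}-\frac{q(\Gamma+1)}{I}.
\]
Letting $I\to\infty$, and $\eps\to0$ along a sequence, gives $E(\nu_t,q)\geq\gamma-q\chi$.

This proves \eqref{eq:goal}, and hence \eqref{eq:main} for $\theta>0$. For $\theta=0$, note that
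$\dimF\nu_t\leq\dimF^\theta\nu_t\leq d\theta+\sup_{\vartheta>0}\{\dimF^\vartheta\nu-d\vartheta\}$ for all
$\theta>0$, and let $\theta\to0$. Together with Section~\ref{sec:lower} and Lemma~\ref{lem:EP}, this
completes the proof of Theorem~\ref{thm:main}. \qed

\section{Verification of Condition~\ref{cond}}\label{sec:cond}

In this section $m=N$ and $z_i=e_i$.

\begin{proof}[Proof of Proposition~\ref{prop:cond}]
We have $b^{-j}\pi(\iii)=\sum_{k\geq1}\alpha_kb^{-k}$, where the sequence $\alpha$ consists of $j-1$
zeros, then $e_{i_1}$ followed by $n_{i_1}-1$ zeros, then $e_{i_2}$ followed by $n_{i_2}-1$ zeros, and
so on. This sequence determines $(j,\iii)$ and has infinitely many non-zero terms.

Suppose that two different sequences $\alpha$ and $\alpha'$ of this form give the same point modulo
$\Z^N$. In a coordinate where they differ, we have two different expansions with digits $0$ and $1$
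of the same number modulo $1$. This forces $b=2$, with one expansion ending in $111\cdots$ and the
other in $000\cdots$. Say that $\alpha$ ends in $e_ie_ie_i\cdots$, so that $r_i=1/2$ and $e_i$ occurs
only finitely often in $\alpha'$. Then some $e_{i'}$ with $i'\neq i$ occurs infinitely often in
$\alpha'$, but only finitely often in $\alpha$. The same argument in the coordinate $i'$ gives
$r_{i'}=1/2$. This contradicts $r_i+r_{i'}<1$, so Condition~\ref{cond} holds.

For the second claim put $n_0=3\ell$. The $(j,j')$ entry of $M_{n_0}(x)$ is
$\sum_{\kkk}p_{\kkk}\,e(b^{n_0-j}x\cdot g_{\kkk}(0))$, where the sum is over the words
$\kkk=k_1\cdots k_s$ with
\[
  j+n_{k_1\cdots k_{s-1}}\leq n_0\qquad\text{and}\qquad j+n_{\kkk}=n_0+j'.
\]
In each row the weights $p_{\kkk}$ add up to $1$. So if $\|M_{n_0}(x)\|=1$, there is a row $j$ in which
all terms of any one entry have the same phase. All the words have at least three letters, every
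pair $ii'$ occurs as their first two letters, and exchanging these two letters gives a word in the
same entry. It follows that
\[
  b^{n_0-j}\,x\cdot\big((1-r_{i'})e_i-(1-r_i)e_{i'}\big)\in\Z\qquad\text{for all }i,i'.
\]
The vectors in brackets span a hyperplane. Hence $\{x\in[0,1]^N:\|M_{n_0}(x)\|=1\}$ lies in finitely
many line segments, and it meets the closures of at most $Cb^n$ cubes of $\cD_n$. For $n\geq n_0$, every
other cube has $\|M_n\|_Q<1$. Therefore $\lim_{q\to\infty}S_n(q)\leq Cb^n$. Since
$P(q)\leq\frac1n\log_bS_n(q)$ for every $n$, we conclude that $\lim_{q\to\infty}P(q)\leq1$.
\end{proof}

\end{document}
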